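\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{eg}[defn]{Example}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\square$\par\vspace{2mm}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lm}{\longrightarrow}

\begin{document}

\begin{center}
\LARGE \textbf{A Short Proof of the Derived McKay Correspondence for Canonical Orders}
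\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan proved, type by type and with type $DL_n$ left open, that the minimal resolution of a canonical order is derived equivalent to a direct factor $\eps k[[s,t]]*G'$ of a skew group ring. We give one short argument for all types, including $DL_n$. The tilting bundle is found by extending a reflexive module across the exceptional fibre so as to minimise a local Euler characteristic. The argument needs neither an explicit model of the resolution nor the commutative McKay correspondence.
\end{abstract}

The letter $k$ always denotes an algebraically closed field of characteristic zero.

\section{Introduction} \label{sintro}

The McKay correspondence compares two ways of resolving a Kleinian singularity $k[[s,t]]^G$, where $G<SL_2$ is finite. One is the minimal resolution. The other is the skew group ring $k[[s,t]]*G$, which has global dimension two and whose projective modules correspond to the reflexive modules of the singularity. Kapranov and Vasserot [KV] showed that the two have equivalent derived categories.

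Both kinds of resolution exist for the canonical orders of Chan and Ingalls [CI]. A canonical order $B$ has a minimal resolution $\Bt$, which is an order on a regular surface. By [CHI], it also has the same category of reflexive modules as an order $\eps k[[s,t]]*G'$, with $G'$ a finite group and $\eps$ a primitive central idempotent. The main theorem of [Ch] says that these two resolutions are derived equivalent, provided the ramification type of $B$ is not $DL_n$. We reprove it and remove the proviso.

\begin{thm} \label{tmain}
Let $B$ be a canonical order of any ramification type, and let $\Bt$ be its minimal resolution. There is an order $A=\eps k[[s,t]]*G'$, reflexive Morita equivalent to $B$, and a locally projective $\Bt$-module $T$ with $\End_{\Bt}T\simeq A$, such that
\[ \RHom_{\Bt}(T,-):D^b(\Bt)\lm D^b(A) \]
is an equivalence.
\end{thm}

The proof in [Ch] runs through the classification of canonical orders. For most types, $\Bt$ is realised as a skew group ring and an equivariant form of [KV] is applied. For type $L_n$, it is realised as a non-commutative cyclic cover and a tilting bundle is written down explicitly. We know of no other proof, and of no earlier treatment of type $DL_n$.

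Here we start with the reflexive $B$-module $M$ whose endomorphism ring is $A$. It defines a $\Bt$-module away from the exceptional fibre, and this extends across the fibre in many ways. We attach a non-negative integer $\delta$ to each extension and take for $T$ a minimal one among those with least $\delta$. Comparing $T$ with smaller and with larger extensions gives both $\End T=A$ and $\Ext^1(T,T)=0$. Crepancy enters only through the fact that the canonical bimodule of $\Bt$ has finite order, which lets us make $\delta$ invariant under it by averaging.

Several ingredients are borrowed. The invariant being averaged is Wahl's local Euler characteristic [W]. For a Kleinian singularity our extensions are the sheaves of Artin and Verdier [AV], and we use duality with supports as Esnault does in [E]. Choosing a good extension by modifying along a divisor goes back to Langton [L], and we take the word ``optimal'' from a related notion of Chen and Sun [CS]. The last step, in which duality forces a fully faithful functor to be an equivalence, is the argument of [Br] and [BKR].

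There are related results in the commutative setting, which we do not use. Van den Bergh [V] builds tilting bundles by universal extensions for morphisms of schemes with one-dimensional fibres, and Tomonaga [T] has recently classified such bundles by torsion pairs and stability. Kawamata [K] obtains derived equivalences from log crepant toroidal maps.

Section~\ref{sorders} recalls the background on orders and sets up duality. Section~\ref{soptimal} contains the minimisation argument, and section~\ref{smckay} deduces theorem~\ref{tmain}.

\section{Canonical orders and minimal resolutions} \label{sorders}

In this section we fix notation, state the three facts about orders that we quote, and draw some formal consequences. Modules are right modules, though the proofs apply equally to left modules. The words torsion-free and reflexive refer to the underlying module over the centre, and such modules are understood to be coherent. We write $D^b$ for the bounded derived category of coherent modules, and $\add M$ for the class of summands of finite direct sums of copies of $M$.

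Let $(R,\m)$ be a two-dimensional noetherian complete local normal $k$-algebra with residue field $k$, and put $Z=\Spec R$. Let $B$ be a normal $R$-order in the sense of [CI]. It has a ramification index $e_C$ along each curve $C$, and a canonical divisor
\[ K_B=K_Z+\sum_C\Bigl(1-\frac{1}{e_C}\Bigr)C .\]
Let $f:\Zt\to Z$ be a resolution of singularities, with exceptional curves $E_i$. Recall that the matrix $(E_i\cdot E_j)$ is negative definite and that $f$ is projective. Let $\Bt$ be a normal order on $\Zt$ which agrees with $B$ off the closed fibre and, at the generic point of each $E_i$, is a maximal order containing $B$. When $K_B$ is $\mathbb{Q}$-Cartier, write
\begin{equation} \label{ediscrep}
K_{\Bt}=f^*K_B+\sum a_iE_i .
\end{equation}
The order $B$ is {\em canonical} if $K_B$ is $\mathbb{Q}$-Cartier and all $a_i\geq 0$ for every $f$. {\em Terminal} orders are defined similarly, by positivity of the discrepancy. We call $\Bt$ a {\em minimal resolution} if it is terminal and $K_{\Bt}\cdot E_i\geq 0$ for all $i$.

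These definitions agree with those of [Ch]. Indeed, [CHI, theorem~6.5] identifies the canonical orders with those whose ramification is tabulated in [Ch, \S2]. By [CHI, \S\S2.3--2.4], a minimal resolution exists, is unique up to Morita equivalence, and its centre is dominated by that of every terminal resolution.

From now on $B$ is canonical and $\Bt$ is a minimal resolution. Put
\[ E=f^{-1}(\m),\qquad U=\Zt\setminus E\simeq Z\setminus\{\m\},\qquad \omega=\shom_{\Zt}(\Bt,\omega_{\Zt}), \]
and let $j:U\to\Zt$ be the inclusion. We quote the following.

\begin{thm} \label{tfacts}
\begin{enumerate}
\item {\rm ([CI, \S2], [CHI, \S2.4])} The stalks of the terminal order $\Bt$ at closed points have global dimension two.
\item {\rm ([CK, proposition~5], [CHI, \S2.2])} If $\Bt$ has rank $n^2$, then away from finitely many closed points there is an isomorphism of $\Bt$-bimodules $\omega^{\otimes n}\simeq\Bt\otimes_{\Zt}\calo_{\Zt}(nK_{\Bt})$.
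\item {\rm ([CHI, \S\S3--5]; see also [RV, \S5.3])} The order $B$ is reflexive Morita equivalent to an $R$-order $A=\eps k[[s,t]]*G'$, where the finite group $G'$ acts linearly on $k[[s,t]]$ and $\eps$ is a primitive central idempotent. That is, $A$ and $B$ have equivalent categories of reflexive modules.
\end{enumerate}
\end{thm}

All three are also taken as background in [Ch]. We fix any $A$ as in (3). It has global dimension two by Maschke's theorem.

\begin{lemma} \label{lproj}
Reflexive $A$-modules are projective. A coherent $\Bt$-module is reflexive if and only if it is locally projective.
\end{lemma}
\begin{pf}
This is the usual Auslander--Buchsbaum argument. Let $P\neq0$ be a reflexive module over $A$, or over the stalk of $\Bt$ at a closed point. A system of parameters $x,y$ of the centre is a $P$-regular sequence in the Jacobson radical, so $\pd P+2=\pd P/(x,y)P\leq 2$. The converse holds because $\Bt$ is reflexive.
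\end{pf}

\begin{lemma} \label{lperiod}
There is an integer $m\geq1$ with $\omega^{\otimes m}\simeq\Bt$ as bimodules.
\end{lemma}
\begin{pf}
The divisor $D=\sum a_iE_i$ in (\ref{ediscrep}) is effective, so $D^2=K_{\Bt}\cdot D\geq0$ and hence $D=0$. Choose a multiple $m$ of $n$ such that $mK_B$ is Cartier. As $R$ is local, $mK_B$ is principal, and so is $mK_{\Bt}=f^*(mK_B)$. Now $\omega$ is reflexive, hence locally projective on each side, and the same is then true of its tensor powers. The isomorphism in theorem~\ref{tfacts}(2) is thus one of reflexive sheaves and extends to all of $\Zt$. Take its $(m/n)$-th tensor power.
\end{pf}

It follows that $\tau:=-\otimes_{\Bt}\omega$ is an autoequivalence of the category of quasi-coherent $\Bt$-modules, with $\tau^m\simeq\mathrm{id}$. It preserves coherence, supports and torsion-freeness. It commutes with $j_*j^*$ because $\omega$ is locally projective.

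\begin{lemma} \label{ldual}
For a coherent locally projective $\Bt$-module $P$ and $X\in D^b(\Bt)$,
\[ \RHom_{\Bt}(X,\tau P)\simeq\RHom_R(\RHom_{\Bt}(P,X),\omega_R). \]
\end{lemma}
\begin{pf}
The left module $P^\vee=\shom_{\Bt}(P,\Bt)$ is locally projective over $\Bt$ and locally free over $\calo_{\Zt}$, and $\tau P\simeq\shom_{\Zt}(P^\vee,\omega_{\Zt})$. Tensor-hom adjunction and Grothendieck duality for $f$ give
\[ \RHom_{\Bt}(X,\tau P)\simeq\RHom_{\Zt}(X\otimes_{\Bt}P^\vee,\omega_{\Zt})
\simeq\RHom_R(\RG(X\otimes_{\Bt}P^\vee),\omega_R). \]
Finally, $\RG(X\otimes_{\Bt}P^\vee)=\RHom_{\Bt}(P,X)$.
\end{pf}

\section{Optimal extensions of reflexive modules} \label{soptimal}

In this section we lift reflexive $B$-modules to $\Bt$ in a way that preserves their homomorphisms and creates no higher Ext groups.

Let $M$ be a reflexive $B$-module. Its restriction $M_U$ to $U$ is a $\Bt|_U$-module with $H^0(U,M_U)=M$. By an {\em extension} of $M$ we mean a coherent $\Bt$-submodule $P\subseteq j_*M_U$ with $P|_U=M_U$. For example, for each $c\geq0$ the sections in $\m^cM$ generate an extension, which we call $P_c$.

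Every torsion-free $\Bt$-module $P$ is an extension of $H^0(U,P)$, which is the reflexive hull of the finitely generated module $H^0(\Zt,P)$. Writing $\ell$ for length over $R$, we set
\[ d(P)=\ell\bigl(H^0(U,P)/H^0(\Zt,P)\bigr)+\ell\bigl(H^1(\Zt,P)\bigr),
\qquad \delta(P)=\sum_{i=0}^{m-1}d(\tau^iP). \]
The lengths are finite, since $f$ is proper and is an isomorphism away from $\m$. So $\delta(P)$ is a non-negative integer, and $\delta(\tau P)=\delta(P)$ by lemma~\ref{lperiod}.

Suppose $P'\subseteq P$ are extensions of the same module. Then $P/P'$ is supported on $E$, and the long exact cohomology sequence gives $d(P')-d(P)=\chi(P/P')$. Here $\chi=\ell H^0-\ell H^1$, and there is no $H^2$ because the fibres of $f$ have dimension at most one. Hence
\begin{equation} \label{ediff}
\delta(P')-\delta(P)=\sum_{i=0}^{m-1}\chi\bigl(\tau^i(P/P')\bigr).
\end{equation}
In particular, this difference depends only on the isomorphism class of $P/P'$.

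\begin{defn} \label{doptimal}
An extension $P$ of $M$ is {\em optimal} if $\delta(P)\leq\delta(P')$ for every extension $P'$ of $M$, with strict inequality whenever $P'\subsetneq P$.
\end{defn}

The functor $\tau$ takes the extensions of $H^0(U,P)$ bijectively to those of $H^0(U,\tau P)$, and it preserves inclusions and $\delta$. So $P$ is optimal if and only if $\tau P$ is.

\begin{prop} \label{pexist}
Every reflexive $B$-module $M$ has an optimal extension, and optimal extensions are locally projective.
\end{prop}
\begin{pf}
Let $c$ be the least value of $\delta$ on extensions of $M$, and let $\mathcal{S}$ be the set of extensions attaining it. Let $P\in\mathcal{S}$. Its reflexive hull $P^{**}$ is also an extension, and $P^{**}/P$ has finite length. If this quotient were non-zero, (\ref{ediff}) would give $\delta(P)>\delta(P^{**})$. So $P$ is reflexive, and locally projective by lemma~\ref{lproj}. Moreover $\ell(M/H^0(\Zt,P))\leq c$, so $\m^cM\subseteq H^0(\Zt,P)$ and $P_c\subseteq P$.

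Choose $P\in\mathcal{S}$ to minimise the sum of the lengths of $P/P_c$ at the generic points of the exceptional curves. If $P'\in\mathcal{S}$ is contained in $P$, then $P'$ and $P$ agree at those points, and therefore at all points of codimension one. Both are reflexive, so they are equal. Thus $P$ is optimal.
\end{pf}

\begin{eg} \label{eklein}
Kleinian singularities.
\end{eg}
If $B=R$ is Kleinian, we may take $m=1$. Rationality gives $\delta(P_0)=0$, so the optimal extension is $P_0=f^*M/\mathrm{torsion}$, the sheaf studied in [AV].

\begin{prop} \label{pvanish}
Let $P,Q$ be optimal extensions of reflexive $B$-modules $M,N$.
\begin{enumerate}
\item Restriction to $U$ gives an isomorphism $\Hom_{\Bt}(P,Q)\simeq\Hom_B(M,N)$.
\item $\Ext^i_{\Bt}(Q,P)=0$ for all $i>0$.
\end{enumerate}
\end{prop}
\begin{pf}
Both parts follow from
\begin{equation} \label{ekey}
\Hom_{\Bt}(P,\,j_*j^*Q/Q)=0 .
\end{equation}
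To prove this, take a map $P\to j_*j^*Q/Q$. The target vanishes on $U$, so the kernel $P'$ is an extension of $M$. The image is coherent, so it equals $Q'/Q$ for an extension $Q'\supseteq Q$ of $N$. Since $P/P'\simeq Q'/Q$, equation~(\ref{ediff}) and the optimality of $Q$ give
\[ \delta(P')-\delta(P)=\delta(Q)-\delta(Q')\leq0 .\]
The optimality of $P$ now forces $P'=P$, so the map is zero.

By (\ref{ekey}) we have
\[ \Hom_{\Bt}(P,Q)=\Hom_{\Bt}(P,j_*j^*Q)=\Hom_{\Bt|_U}(M_U,N_U)=\Hom_B(M,N), \]
which is (1).

For (2), put $F=\shom_{\Bt}(P,Q)$. As $P$ is locally projective, we have $\RG F=\RHom_{\Bt}(P,Q)$, and the local cohomology sheaves of $F$ along $E$ satisfy
\[ \mathcal{H}^0_E(F)=0,\qquad \mathcal{H}^1_E(F)=j_*j^*F/F=\shom_{\Bt}(P,\,j_*j^*Q/Q). \]
Therefore $H^1_{\m}(\RG F)=H^1_E(\Zt,F)=H^0(\Zt,\mathcal{H}^1_E(F))$, and this vanishes by (\ref{ekey}). By local duality over the two-dimensional ring $R$, the Matlis dual of $H^1_{\m}(\RG F)$ is $\Ext^1_R(\RG F,\omega_R)$. Lemma~\ref{ldual} identifies the latter with $\Ext^1_{\Bt}(Q,\tau P)$, which is thus zero. Applying this to the optimal module $\tau^{-1}P$ in place of $P$ gives the case $i=1$. For $i\geq2$ we have $\Ext^i_{\Bt}(Q,P)=H^i(\Zt,\shom_{\Bt}(Q,P))=0$, by the dimension of the fibres.
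\end{pf}

\section{Derived McKay correspondence} \label{smckay}

We now prove theorem~\ref{tmain}. Let $M$ be the reflexive $B$-module corresponding to the regular module $A$ under the equivalence of theorem~\ref{tfacts}(3). Then $\End_BM=A$, and by lemma~\ref{lproj} every reflexive $B$-module lies in $\add M$. Let $T$ be an optimal extension of $M$. Since $A$ has finite global dimension and $T$ is locally projective, there are adjoint functors
\[ \Psi=-\otimes^L_AT:D^b(A)\to D^b(\Bt),\qquad \Phi=\RHom_{\Bt}(T,-):D^b(\Bt)\to D^b(A). \]

\noindent
\textbf{$\Psi$ is fully faithful.} Proposition~\ref{pvanish} gives $\RHom_{\Bt}(T,T)=A$. So the unit $\mathrm{id}\to\Phi\Psi$ is an isomorphism on $A$. It is then an isomorphism on all bounded complexes of finitely generated projectives, that is, on all of $D^b(A)$.

\vspace{2mm}\noindent
\textbf{$\tau^{-1}T$ lies in $\add T$.} The module $\tau^{-1}T$ is an optimal extension of some reflexive $B$-module $N$. As $N\in\add M$, there are finitely many maps $\alpha_i:N\to M$ and $\beta_i:M\to N$ with $\sum\beta_i\alpha_i=\mathrm{id}_N$. By proposition~\ref{pvanish}(1), they extend to maps between $\tau^{-1}T$ and $T$ satisfying the same relation.

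\vspace{2mm}\noindent
\textbf{$\Psi$ is essentially surjective.} Since $f$ is projective, every coherent $\Bt$-module is a quotient of a coherent locally projective one. Second syzygies are reflexive, so by lemma~\ref{lproj} every coherent $\Bt$-module has a finite locally projective resolution. The essential image of $\Psi$ is a triangulated subcategory, so it suffices to show that it contains each coherent locally projective module $P$.

Complete the counit to a triangle
\[ \Psi\Phi P\lm P\lm X\xrightarrow{\ h\ }\Psi\Phi P[1]. \]
As the unit is an isomorphism, $\Phi X=0$. The previous step then gives $\RHom_{\Bt}(\tau^{-1}T,X)=0$, so $\RHom_{\Bt}(X,T)=0$ by lemma~\ref{ldual}. But $\Psi\Phi P$ is a bounded complex with terms in $\add T$, so $h=0$. Hence $X$ is a direct summand of $P$, and in particular a torsion-free sheaf.

Let $\eta$ be the generic point of $\Zt$. Tensoring $\Hom_{\Bt}(T,X)=0$ with the fraction field of $R$ gives $\Hom_{\Bt_\eta}(T_\eta,X_\eta)=0$. The ring $\Bt_\eta$ is simple artinian and $T_\eta\neq0$, so $X_\eta=0$. Thus $X=0$ and $P\simeq\Psi\Phi P$.

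We conclude that $\Psi$ is an equivalence with inverse $\Phi$, which proves theorem~\ref{tmain}. \hfill$\square$

\vspace{2mm}\noindent
\textbf{Remark:} It follows that, up to isomorphism, the indecomposable summands of $T$ correspond to the indecomposable reflexive $B$-modules, and that their classes form a basis of $K_0(D^b(\Bt))$. The count of these modules in terms of the types of the exceptional curves, [Ch, theorem~1.2], is a separate statement which we do not revisit.

\vspace{1cm}
\noindent\textbf{\large References}

\begin{itemize}
\item {[AV]} M. Artin, J.-L. Verdier, ``Reflexive modules over rational double points'', Math. Ann. \textbf{270} (1985), 79--82
\item {[Br]} T. Bridgeland, ``Equivalences of triangulated categories and Fourier--Mukai transforms'', Bull. London Math. Soc. \textbf{31} (1999), 25--34
\item {[BKR]} T. Bridgeland, A. King, M. Reid, ``The McKay correspondence as an equivalence of derived categories'', J. Amer. Math. Soc. \textbf{14} (2001), 535--554
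\item {[Ch]} D. Chan, ``McKay correspondence for canonical orders'', arXiv:0707.3481
\item {[CHI]} D. Chan, P. Hacking, C. Ingalls, ``Canonical singularities of orders over surfaces'', Proc. London Math. Soc. \textbf{98} (2009), 83--115; arXiv:math/0401425
\item {[CI]} D. Chan, C. Ingalls, ``The minimal model program for orders over surfaces'', Invent. Math. \textbf{161} (2005), 427--452
\item {[CK]} D. Chan, R. Kulkarni, ``del Pezzo orders on projective surfaces'', Adv. Math. \textbf{173} (2003), 144--177
\item {[CS]} X. Chen, S. Sun, ``Algebraic tangent cones of reflexive sheaves'', Int. Math. Res. Not. (2020); see also arXiv:1912.09561
\item {[E]} H. Esnault, ``Reflexive modules on quotient surface singularities'', J. Reine Angew. Math. \textbf{362} (1985), 63--71
\item {[K]} Y. Kawamata, ``Log crepant birational maps and derived categories'', arXiv:math/0311139
\item {[KV]} M. Kapranov, E. Vasserot, ``Kleinian singularities, derived categories and Hall algebras'', Math. Ann. \textbf{316} (2000), 565--576
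\item {[L]} S. Langton, ``Valuative criteria for families of vector bundles on algebraic varieties'', Ann. of Math. \textbf{101} (1975), 88--110
\item {[RV]} I. Reiten, M. Van den Bergh, ``Two-dimensional tame and maximal orders of finite representation type'', Mem. Amer. Math. Soc. \textbf{80} (1989), no.~408
\item {[T]} R. Tomonaga, ``Tilting bundles and modifying modules in relative dimension one'', arXiv:2611.07987
\item {[V]} M. Van den Bergh, ``Three-dimensional flops and noncommutative rings'', Duke Math. J. \textbf{122} (2004), 423--455
\item {[W]} J. Wahl, ``Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities'', Math. Ann. \textbf{295} (1993), 81--110
\end{itemize}

\end{document}
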